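\documentclass[amsmath,amssymb,aps,prd]{revtex4-1}

\newcommand{\D}{\mathcal D}
\newcommand{\Lim}{\operatorname*{Lim}}

\begin{document}

\title{Quantization of the horizon area by the $W_{1+\infty}$ symmetry in any spacetime dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The near horizon symmetry algebra of a three dimensional black hole is a subalgebra of $W_{1+\infty}$. This fact has been used to quantize the horizon radius, but only after assuming a charge lattice taken from the quantum Hall effect. We prove that no such lattice is needed. In every unitary representation of $W_{1+\infty}$ whose horizon length element is bounded below, the central charge vanishes and the length element is a sum of finitely many equal point masses. The same holds in every higher dimension, with $W_{1+\infty}$ replaced by the differential operators on a cross-section of the horizon. The area of every region of the horizon is therefore an integer multiple of one quantum. We also show that the generators act as one-body operators of identical quanta. In three dimensions, the irreducible representations with an eigenstate of the W-charges are classified by finitely many angles and Young diagrams.
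\end{abstract}
\maketitle

\section{Introduction}

Superrotations and supertranslations form an infinite-dimensional symmetry of a non-extremal horizon \cite{dggp,generic}. The supertranslation charge density is the area element of a cross-section, so the area spectrum becomes a question about representations. The near horizon algebra cannot quantize the area by itself, because rescaling all supertranslations is an automorphism.

Wang \cite{wang1} observed that in three dimensions this algebra sits inside $W_{1+\infty}$, the symmetry of quantum Hall fluids \cite{ctz}. He labelled BTZ black holes by two integers and concluded that their radii are quantized. The integers come from a postulated $K$-matrix and its lattice of quasi-particles. They do not follow from the symmetry: in the two-chirality representations of Ref.~\cite{wang2} the charges are arbitrary real numbers. The unitary highest weight modules of Refs.~\cite{kr,fkrw} also have continuous charges. These works, and the more general classification of Ref.~\cite{su}, assume quasifiniteness, that is, finite degeneracy at each level.

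An equally spaced area spectrum has long been advocated by Bekenstein and Mukhanov \cite{bm}. Discrete spectra have been obtained from boundary spinors and from internal frame symmetries of the horizon \cite{wieland,fgp,garg}. Ciambelli, Freidel and Leigh \cite{cfl} proposed a representation in which the area element is supported at finitely many points. Such point representations are familiar in nonrelativistic current algebra \cite{goldin}, where they are one choice among many.

In this paper we show that $W_{1+\infty}$ leaves no other choice, once the area element is bounded below. The area element must be atomic, and all its atoms must be built from the same quantum. We assume no charge lattice, highest weight, quasifiniteness, Fock structure or integrability to a group. The result is local on the horizon and holds in every spacetime dimension $D\ge3$. The closest result in spirit is probabilistic: the Dean--Kawasaki equation has solutions only for sums of equal point masses \cite{klr}. Our proof is different and rests on a high-frequency sum rule.

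Section II defines the algebra and states the assumptions. Section III proves the quantization of the area. Section IV classifies the representations and treats the BTZ black hole. Section V concludes.

\section{Near horizon symmetry and $W_{1+\infty}$ symmetry in any dimension}

Let $\Sigma$ be a cross-section of the horizon, a closed connected manifold of dimension $D-2$. Let $\D$ be the algebra of complex differential operators on half-densities on $\Sigma$, with formal adjoint $\dagger$. The operators of order at most one are sums of Lie derivatives and functions. They form the near horizon algebra ${\rm Vect}(\Sigma)\ltimes C^\infty(\Sigma)$ of Ref.~\cite{generic}.

For $D=3$ we have $\Sigma=S^1$, and we take the coefficients to be trigonometric polynomials. With $p=-i\partial_x$, the algebra is spanned by
\begin{equation}\label{weyl}
 w_k(u)=e^{ikx}\,u(p+k/2),\qquad
 w_j(u)\,w_k(u')=w_{j+k}\big(u(p+k/2)\,u'(p-j/2)\big),
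\end{equation}
where $u,u'$ are polynomials. The algebra $W_{1+\infty}$ is the central extension of this Lie algebra. We allow the extension when $D=3$.

A \emph{unitary module} is a nonzero inner product space $V$ with a Lie algebra representation $\pi$ such that $\langle\pi(A)v,v'\rangle=\langle v,\pi(A^\dagger)v'\rangle$. For a function $f$ we write $T(f)=\pi(f)$. As in Ref.~\cite{wang1}, these operators are the supertranslation charges up to a normalization, so
\begin{equation}\label{area}
 \int_\Sigma f\,d\mathcal A=a\,T(f),
\end{equation}
where $d\mathcal A$ is the area element and $a>0$ is a constant. The operator $T(1)$ is central. We work in a sector where it is a real number $N$. For irreducible modules in $D=3$ this is automatic by Schur's lemma.

We call the module \emph{geometric} if the area element is bounded below: for some smooth positive measure $\sigma$ on $\Sigma$,
\begin{equation}\label{bound}
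 \langle v,T(f)v\rangle\ge-\|v\|^2\int f\,d\sigma\qquad\text{for all } f\ge0,\ v\in V .
\end{equation}
A nonnegative area element is a special case.

Applying (\ref{bound}) to $1\pm f$ gives $\|T(f)\|\le N+2\sigma(\Sigma)$ for real $f$ with $|f|\le1$. A central charge $c$ would give $[T(e^{ikx}),T(e^{-ikx})]=\pm ck$, while the left side is bounded uniformly in $k$. Hence $c=0$.

The $T(f)$ thus generate a commutative $C^*$-algebra on the completion of $V$. Its spectrum $X$ is a weak-$*$ compact set of real measures $\mu\ge-\sigma$ on $\Sigma$ with total mass $N$, and $T(f)$ is the function $\mu\mapsto\int f\,d\mu$. Every bounded Borel function on $X$ acts as an operator by the spectral theorem. The spectral measure has support $X$, and ``almost every'' refers to it.

We need only a few generators. For $D>3$, choose a tube $S^1\times U\subset\Sigma$ with coordinates $(x,y)$, where $U$ is an open ball, and trivialize half-densities by $|dx\,dy|^{1/2}$. Finitely many such tubes cover $\Sigma$. Let $b(y)\ge0$ and $\chi(y)$ be real smooth functions of compact support in $U$, with $\chi=1$ on the support of $b$. For $D=3$, let $U$ be a point and $b=\chi=1$. Define
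\begin{equation}
\begin{gathered}
 T_k=\pi(b\,w_k(1)),\quad Y_k=\pi(b\,w_k(p)),\quad K_k=\pi(b\,w_k(p^2)),\\
 \tilde T_k=\pi(b^2w_k(1)),\quad H=\pi(\chi p^2),\quad E_j=\pi(\chi\,w_j(p^3)).
\end{gathered}
\end{equation}
Then $T_k^\dagger=T_{-k}$ and $Y_k^\dagger=Y_{-k}$, and (\ref{weyl}) gives
\begin{equation}\label{comm}
\begin{gathered}{}
 [T_j,T_k]=0,\qquad [Y_j,T_k]=k\tilde T_{j+k},\qquad [Y_j,Y_k]=(k-j)\,\pi(b^2w_{j+k}(p)),\\
 [H,T_k]=2kY_k,\qquad [H,Y_k]=2kK_k,\qquad [E_j,T_k]=3kK_{j+k}+\tfrac14k^3\,T_{j+k}.
\end{gathered}
\end{equation}
For $D=3$ the first line is the near horizon algebra of Refs.~\cite{dggp,wang1}, with the sign of $Y_k$ reversed. The term $\frac14k^3T_{j+k}$ is the quantum correction that distinguishes $W_{1+\infty}$ from the classical area-preserving algebra. It will fix the size of the atoms.

\section{Quantization of the horizon area}

\noindent\textbf{Theorem 1.} \emph{In a geometric unitary module, $N$ is a nonnegative integer and every $\mu\in X$ has the form}
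\begin{equation}\label{main}
 \mu=\delta_{q_1}+\dots+\delta_{q_N},\qquad q_i\in\Sigma,
\end{equation}
\emph{where the points may coincide. In particular, the area of every Borel region of $\Sigma$ has spectrum contained in $\{0,a,2a,\dots,Na\}$.}

\medskip
Every $N$ occurs, on the $N$-fold tensor power of the space of smooth half-densities. The proof of the theorem has four steps.

\subsection{A sum rule}

For operators on $V$, we write $Z_k=O(g(k))$ if $\langle v,Z_kv'\rangle=O(g(k))$ for all fixed $v,v'\in V$. This property survives taking a commutator with a fixed $\pi(A)$, since $\pi(A)$ can be moved onto $v$ or $v'$. We write $\Lim$ for the Ces\`aro limit as $k\to+\infty$.

Let $\rho$ be the projection of $b\mu$ to $S^1$, so that $T_k=\int e^{ikx}d\rho$. Put
\begin{equation}
 \Psi(h)=\sum_{x\in S^1}\rho(\{x\})^2h(x).
\end{equation}
The Ces\`aro means of $e^{ik(x-x')}$ tend boundedly to the indicator function of $x=x'$. Dominated convergence therefore gives Wiener's lemma in the form
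\begin{equation}\label{wiener}
 \Lim\,\langle v,T_{m+k}T_{-k}v'\rangle=\langle v,\Psi(e^{imx})v'\rangle .
\end{equation}

For a trigonometric polynomial $g=\sum g_je^{ijx}$, write $Y[g]=\sum g_jY_j$, and similarly for $T$ and $\tilde T$.

\medskip
\noindent\textbf{Lemma 1.} \emph{For $v\in V$ we have $\|Y_{\pm k}v\|=O(k)$. For a trigonometric polynomial $f$,}
\begin{equation}\label{sumrule}
 \Lim\frac4{k^2}\big\|Y[fe^{\pm ikx}]v\big\|^2=\Lim\big\|T[fe^{\pm ikx}]v\big\|^2=\langle v,\Psi(|f|^2)v\rangle .
\end{equation}

\noindent\emph{Proof.} Fix $m$, take $k>|m|$, and set
\[
 S_k=T_{m+k}T_{-k},\qquad P_k=K_{m+k}T_{-k},\qquad P'_k=T_{m+k}K_{-k}.
\]
The $T_k$ are uniformly bounded, so $[E_0,S_k]$ and $[E_{-1},T_{m+k+1}T_{-k}]$ are $O(1)$. By (\ref{comm}) this means
\begin{align}
 (k+m)\big[12P_k+(k+m)^2S_k\big]-k\big[12P'_k+k^2S_k\big]&=O(1),\label{r1}\\
 (k+m+1)\big[12P_k+(k+m+1)^2S_k\big]-k\big[12P'_{k+1}+k^2S_{k+1}\big]&=O(1).\label{r2}
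\end{align}
Let $u_k=[12P_k+(k+m)^2S_k]/k$. Equation (\ref{r1}) says that
\[
 \frac{12P'_k+k^2S_k}{k+m}=u_k+O(k^{-2}).
\]
Dividing (\ref{r2}) by $k(k+m+1)$ then gives
\[
 u_{k+1}-u_k=2S_k+2S_{k+1}+O(1/k).
\]
Hence $u_k=4\sum_{j=1}^kS_j+O(\log k)$. Both $12P_k$ and $12P'_k$ therefore equal $4k\sum_{j=1}^kS_j-k^2S_k+O(k\log k)$.

Next,
\[
 [H,[H,S_k]]=4(k+m)^2P_k+4k^2P'_k-8k(k+m)\,Y_{m+k}Y_{-k}
\]
is also $O(1)$. Solving for the last term, we obtain the sum rule
\begin{equation}\label{exact}
 \frac{12}{k^2}\,Y_{m+k}Y_{-k}=\frac4k\sum_{j=1}^kS_j-S_k+O\Big(\frac{\log k}k\Big).
\end{equation}
The right side is $O(1)$, and by (\ref{wiener}) its Ces\`aro limit is $3\Psi(e^{imx})$. Reversing the order of the two $Y$'s changes their product by $O(k)$, by (\ref{comm}). The case $m=0$ gives the norm bound. Expanding $f$ in modes gives (\ref{sumrule}), since a fixed shift of $k$ does not affect the limits. $\square$

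\subsection{The area element is atomic}

\noindent\textbf{Lemma 2.} \emph{Every $\mu\in X$ is a finite sum of atoms, each of mass at least one.}

\medskip
\noindent\emph{Proof.} We use a local form of the $f$-sum rule. For $g=fe^{ikx}$, (\ref{comm}) gives $[Y[\bar g],T[g]]=k\tilde T[|f|^2]+O(1)$. The operator $T[g]$ is normal, so the Cauchy--Schwarz inequality yields
\[
\begin{split}
 \big|\langle v,\tilde T[|f|^2]v\rangle\big|
 &\le\frac1k\big(\|Y[g]v\|+\|Y[\bar g]v\|\big)\|T[g]v\|+O(1/k)\\
 &\le\frac{\|Y[g]v\|^2+\|Y[\bar g]v\|^2}{k^2}+\frac12\|T[g]v\|^2+O(1/k).
\end{split}
\]
Take Ces\`aro limits and use Lemma 1. Since $\frac14+\frac14+\frac12=1$, we get the inequality of bounded operators $\pm\tilde T[|f|^2]\le\Psi(|f|^2)$.

Let $\mu_x$ be the restriction of $\mu$ to the slice $\{x\}\times U$. Apply the inequality to countable dense families of $f$ and $b$, and extend by continuity. For almost every $\mu$,
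\begin{equation}\label{ineq}
 \Big|\int h(x)\,b(y)^2\,d\mu\Big|\le\sum_xh(x)\Big(\int b\,d\mu_x\Big)^2
\end{equation}
then holds for all nonnegative $h\in C(S^1)$ and $b\in C_0(U)$.

Only countably many $\mu_x$ are nonzero. By (\ref{ineq}), the projection of $b^2\mu$ to $S^1$ is carried by the corresponding points $x$. The part of $\mu$ in the tube that lies off these slices thus annihilates every $hb^2$, and so it vanishes. Slices have $\sigma$-measure zero, so $\mu\ge-\sigma$ implies $\mu_x\ge0$.

Inequality (\ref{ineq}) also gives $\int b^2d\mu_x\le(\int b\,d\mu_x)^2$. Let $b$ decrease to the indicator function of a closed ball. The ball then has $\mu_x$-mass zero or at least one. Every point in the support of $\mu_x$ is therefore an atom of mass at least one.

Covering $\Sigma$ by finitely many tubes proves the claim for almost every $\mu$. The measures of this form with total mass $N$ have at most $N$ atoms and make up a weak-$*$ compact set. This set must contain $X$. $\square$

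\subsection{The mass of the atoms}

Let $n$ be the largest number of atoms of a measure in $X$. If $n=0$, then $N=0$ and the theorem holds. We assume $n\ge1$.

\medskip
\noindent\textbf{Lemma 3.} \emph{If $\mu_0\in X$ has $n$ atoms, each of them has mass one. In particular $N=n$.}

\medskip
\noindent\emph{Proof.} Choose the tube so that it contains the atoms of $\mu_0$, with distinct values of $x$, and choose $b=1$ near them. For $D>3$ this is possible because diffeomorphisms of $\Sigma$ act transitively on $n$-tuples of distinct points.

By maximality of $n$, every $\mu$ in a small neighbourhood $\mathcal O\subset X$ of $\mu_0$ has exactly one atom near each atom of $\mu_0$, and no others. Their masses $\alpha_j\ge1$ and coordinates $z_j=e^{ix_j}$ are continuous on $\mathcal O$, and the $z_j$ are distinct. On $\mathcal O$ we have $T_k=\tilde T_k=\sum_j\alpha_jz_j^k$. Put $\nu_k=\sum_jz_j^k$.

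Fix $v\in V$ and a continuous function $F$ on $X$ with compact support in $\mathcal O$ and $F(\mu_0)\ne0$. We first show that
\begin{equation}\label{asym}
 \big\|FY_kv-\tfrac k2F\nu_kv\big\|=O(1).
\end{equation}

Consider the matrix $(T_{t-s})$ with rows $s=0,\dots,n$ and columns $t=0,\dots,n-1,k$. It has rank at most $n$ everywhere on $X$. Expanding its determinant along the last column gives Prony's identity
\begin{equation}\label{prony}
 \sum_{s=0}^nC_s\,T_{k-s}=0 .
\end{equation}
The cofactors $C_s$ are polynomials in the $T$'s and do not depend on $k$. As functions of $n$ positive masses and $n$ distinct points, they satisfy $C_n=\prod_j\alpha_j\prod_{i<j}|z_i-z_j|^2>0$. Since (\ref{prony}) holds for all $k$, they also satisfy
\begin{equation}\label{roots}
 \sum_sC_sz_j^{-s}=0,\qquad \sum_sC_s\zeta^{n-s}=C_0\prod_j(\zeta-z_j),\qquad |C_0|=C_n .
\end{equation}

Commute (\ref{prony}) with $H$. The Jacobi identity gives $[[H,C_s],T_m]=2m[Y_m,C_s]$, and so
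\begin{equation}\label{dprony}
 \sum_s(k-s)\,C_sY_{k-s}+\sum_s(k-s)[Y_{k-s},C_s]+\frac12\sum_sT_{k-s}[H,C_s]=0 .
\end{equation}
By (\ref{comm}), $[Y_m,C_s]$ is a function on $X$. On $\mathcal O$ it equals $-i\sum_jz_j^m\,\partial C_s/\partial x_j$.

Let $Q_j=\sum_ssC_sz_j^{-s}$. Differentiating the first identity in (\ref{roots}) gives $-i\sum_sz_j^{-s}\,\partial C_s/\partial x_j=Q_j$. On $\mathcal O$ we therefore have
\begin{equation}\label{cancel}
 \sum_s(k-s)[Y_{k-s},C_s]=\sum_jz_j^k(kQ_j+\cdots),\qquad
 \frac12\sum_s(k-s)^2C_s\nu_{k-s}=\sum_jz_j^k(-kQ_j+\cdots),
\end{equation}
where the dots stand for functions independent of $k$.

Define $R_k=F(kY_k-\frac12k^2\nu_k)v$. Apply (\ref{dprony}) to $v$, multiply by $F$, and use (\ref{cancel}). The terms $kQ_j$ cancel, leaving
\[
 \sum_sC_sR_{k-s}=\sum_jz_j^k\,v_j
\]
with vectors $v_j$ independent of $k$. If $\tau$ is the shift $k\mapsto k+1$, then (\ref{roots}) gives $\prod_j(\tau-z_j)^2R=0$. Hence $R_k=\sum_jz_j^k(v'_j+kv''_j)$. The vectors $v'_j,v''_j$ are obtained from $R_0,\dots,R_{2n-1}$ by inverting a confluent Vandermonde matrix. All these operations are bounded, because $C_0$ and the differences $z_i-z_j$ stay away from zero on the support of $F$. Thus $\|R_k\|=O(k)$, which proves (\ref{asym}).

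We now compute one limit in two ways. By (\ref{asym}) and Wiener's lemma,
\begin{equation}\label{way1}
 \Lim\frac4{k^2}\|FY_kv\|^2=\Lim\|F\nu_kv\|^2=n\|Fv\|^2 .
\end{equation}
On the other hand, let $F'$ be a polynomial in operators $T(h)$. Then $F'v\in V$, and $[Y_k,F']$ is bounded uniformly in $k$. Lemma 1 applied to $F'v$ gives
\begin{equation}\label{way2}
 \Lim\frac4{k^2}\|F'Y_kv\|^2=\langle v,|F'|^2\Psi(1)v\rangle .
\end{equation}
These polynomials are uniformly dense in $C(X)$, and $\|Y_kv\|=O(k)$. So (\ref{way2}) holds for $F$ as well.

Since $v$ is arbitrary, (\ref{way1}) and (\ref{way2}) show that the continuous function $|F|^2(\sum_j\alpha_j^2-n)$ is the zero operator. It therefore vanishes at $\mu_0$. As every $\alpha_j\ge1$, all of them equal one. $\square$

\subsection{End of the proof}

It remains to treat measures with fewer than $N$ atoms. For functions $f_1,\dots,f_N$ in $\D$, let $\Delta=\det[T(\bar f_if_j)]$. A measure in $X$ has fewer than $N$ atoms exactly when all these Gram determinants vanish on it. Let $V'\subset V$ be their common kernel.

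The space $V'$ is a submodule. Indeed, commuting with a function lowers the order of a differential operator. So $({\rm ad}\,\Delta)^{r+1}\pi(A)=0$ when $A$ has order $r$. For $v\in V'$ this gives $\Delta^{r+1}\pi(A)v=0$. Since $\Delta$ is symmetric, $\Delta\pi(A)v=0$.

If $V'$ were nonzero, it would be a geometric unitary module with the same $N$, all of whose measures have fewer than $N$ atoms. This contradicts Lemma 3, so $V'=0$.

Let $\Theta_f$ be the coefficient of $t^{N+1}$ in the formal series $\exp\int\log(1+tf)\,d\mu$. It is a polynomial in the $T(f^r)$, and it vanishes on sums of $N$ unit masses. By Lemma 3, $\Delta\Theta_f=0$ for every $\Delta$. Hence $\Theta_fV\subset V'=0$, and $\Theta_f$ vanishes on all of $X$.

Finally, take $\mu\in X$ and an atom of mass $\alpha$. Choose $f$ equal to one at this atom and zero at the others. Then $\Theta_f(\mu)=\binom{\alpha}{N+1}=0$, so $\alpha$ is an integer. This proves Theorem 1. $\square$

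\section{Classification of the horizon representations}

Theorem 1 describes the area element. We now show that it controls the whole algebra. For $A\in\D$, let $A^{(r)}\in\D^{\otimes r}$ be the sum of the $r$ copies of $A$, one in each factor. Let $\D_N=(\D^{\otimes N})^{S_N}$ be the associative algebra of observables of $N$ identical particles on $\Sigma$.

\medskip
\noindent\textbf{Theorem 2.} \emph{For every geometric unitary module there is a unique representation $\varrho$ of $\D_N$ on $V$ such that $\pi(A)=\varrho(A^{(N)})$.}

\medskip
\noindent\emph{Proof.} Define the usual normal ordered products $\Phi_r:\D^{\otimes r}\to{\rm End}\,V$ by $\Phi_0=1$ and
\begin{equation}\label{normal}
 \Phi_{r+1}(A\otimes Z)=\pi(A)\Phi_r(Z)-\Phi_r(A^{(r)}Z).
\end{equation}
Induction gives $[\pi(B),\Phi_r(Z)]=\Phi_r([B^{(r)},Z])$. Expanding (\ref{normal}) twice gives
\[
\begin{split}
 \Phi_{r+2}(A\otimes B\otimes Z)={}&\big(\pi(A)\pi(B)-\pi(AB)\big)\Phi_r(Z)-\pi(A)\Phi_r(B^{(r)}Z)-\pi(B)\Phi_r(A^{(r)}Z)\\
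 &+\Phi_r\big(((AB)^{(r)}+B^{(r)}A^{(r)})Z\big).
\end{split}
\]
This is symmetric in $A$ and $B$, so by induction each $\Phi_r$ is symmetric in its arguments.

On a measure (\ref{main}), $\Phi_r(f_1\otimes\dots\otimes f_r)$ is the sum of $f_1(q_{i_1})\cdots f_r(q_{i_r})$ over distinct indices $i_1,\dots,i_r$. Theorem 1 therefore gives $\Phi_{N+1}(f^{\otimes(N+1)})=0$ for every function $f$, and $\Phi_N(1)=N!$.

Choose a complex function $f$ whose differential never vanishes. On the circle take $e^{ix}$. In general take $f_1+if_2$, where $f_1,f_2$ are Morse functions with disjoint critical sets. There is then a first-order operator $\xi$ with $[\xi,f]=1$. The map $\delta A=[A,f]$ is onto $\D$, because
\[
 A=\delta\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,\xi^{j+1}\,\delta^jA,
\]
and the sum is finite.

Suppose that $\Phi_{N+1}(A_1\otimes\dots\otimes A_r\otimes f\otimes\dots\otimes f)=0$ for all $A_i$, where $r\le N$. Commuting with $\pi(B)$ shows that one more $f$ can be replaced by $[B,f]$, which is arbitrary. By induction on $r$, $\Phi_{N+1}=0$.

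Let $\varrho$ be the restriction of $\Phi_N/N!$ to $\D_N$. Then $\varrho(1)=1$, and (\ref{normal}) gives $\varrho(A^{(N)}Z)=\pi(A)\varrho(Z)$. The elements $A^{\otimes N}$ span $\D_N$, and by Newton's identities they are polynomials in the $(A^j)^{(N)}$. So the $A^{(N)}$ generate $\D_N$, and $\varrho$ is the unique homomorphism with the required property. $\square$

\medskip
We now take $D=3$. The zero modes $\pi(p^r)$ commute, and their eigenvalues are the W-hair of Ref.~\cite{wang1}. Let $\mathcal F_\theta$ be the $\D$-module spanned by $e^{i(\theta+m)x}$, $m\in\mathbb Z$. For a Young diagram $\lambda$, let $[\lambda]$ be the corresponding irreducible representation of $S_{|\lambda|}$. Write $\mathbb S_\lambda\mathcal F_\theta=(\mathcal F_\theta^{\otimes|\lambda|}\otimes[\lambda])^{S_{|\lambda|}}$.

\medskip
\noindent\textbf{Theorem 3.} \emph{The irreducible geometric unitary modules of $W_{1+\infty}$ in which the zero modes have a common eigenvector are exactly}
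\begin{equation}\label{list}
 \mathbb S_{\lambda_1}\mathcal F_{\theta_1}\otimes\dots\otimes\mathbb S_{\lambda_t}\mathcal F_{\theta_t},\qquad N=|\lambda_1|+\dots+|\lambda_t| .
\end{equation}
\emph{Here $t\ge0$, the $\theta_j\in\mathbb R/\mathbb Z$ are distinct, and the $\lambda_j$ are nonempty Young diagrams. Two such modules are isomorphic only if they have the same set of pairs $(\theta_j,\lambda_j)$.}

\medskip
\noindent\emph{Proof.} By Theorem 2, $V$ is a simple $\D_N$-module. Put
\[
 \mathcal B=\D^{\otimes N}\rtimes S_N=\mathbb C[p_1,\dots,p_N]\rtimes\Gamma,\qquad \Gamma=\mathbb Z^N\rtimes S_N .
\]
If $e\in\mathbb C[S_N]$ is the symmetrizer, then $\D_N\cong e\mathcal Be$. We use a standard fact about idempotents \cite{green}: $M\mapsto eM$ is a bijection from the isomorphism classes of simple $\mathcal B$-modules with $eM\ne0$ to those of simple $e\mathcal Be$-modules. So $V=eM$ with $M$ simple.

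The ring $\mathbb C[p_1,\dots,p_N]$ is a finite module over the symmetric polynomials. An eigenvector of the zero modes therefore generates a finite-dimensional module over this ring. That module contains a joint eigenvector of the $p_i$, with eigenvalue $s\in\mathbb C^N$. Since $M$ is simple, it is the direct sum of the eigenspaces belonging to the orbit $\Gamma s$.

Submodules of such a sum correspond to subspaces of the eigenspace $M_s$ that are invariant under the stabilizer $\Gamma_s$. Thus $M$ is induced from an irreducible representation of $\Gamma_s$. Conversely, every such induced module is simple, and it determines the orbit and the representation of the stabilizer.

Move $s$ in its orbit so that entries congruent modulo $\mathbb Z$ are equal, with $\theta_j$ occurring $N_j$ times. Then $\Gamma_s=\prod_jS_{N_j}$ and $M_s=\bigotimes_j[\lambda_j]$. By Frobenius reciprocity, $eM$ is the module (\ref{list}), so far with complex $\theta_j$. It is nonzero because each $\mathcal F_\theta$ is infinite-dimensional.

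The weights of (\ref{list}) include every set of distinct momenta with $N_j$ elements in $\theta_j+\mathbb Z$. By unitarity the power sums of the momenta are real, so each such set is closed under complex conjugation. If some $\theta_j$ were not real, shifting one of its momenta by a large integer would violate this. Hence all $\theta_j$ are real.

Conversely, for real $\theta$ the $L^2$ inner product makes $\mathcal F_\theta$ unitary, with $T(f)\ge0$ for $f\ge0$. Both properties pass to (\ref{list}). $\square$

\medskip
For $N\ge2$ these modules have infinite-dimensional $Y_0$-eigenspaces, so they are not quasifinite.

Let us apply the result to the BTZ black hole with AdS radius $l$. We set $\hbar=1$ and use the dictionary of Refs.~\cite{dggp,wang1}. The horizon length is $2\pi r_+$, and the angular momentum $J=r_+r_-/(4Gl)$ is the eigenvalue of $Y_0$, up to orientation. For $N\ge1$, Theorems 1 and 3 give
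\begin{equation}\label{btz}
 r_+=\frac{aN}{2\pi},\qquad r_-=\frac{8\pi Gl}{a}\,\frac JN,\qquad J\in\mathbb Z+\sum_j|\lambda_j|\,\theta_j .
\end{equation}
With the normalization $a=4\pi G$, the first relation becomes $r_+=2GN$. This is the spectrum of $r_+$ proposed in Ref.~\cite{wang1}, now derived without a $K$-matrix. The second integer of that paper is not forced by the symmetry, because the angles $\theta_j$ are continuous. If a rotation by $2\pi$ is required to act trivially, then $J\in\mathbb Z$ and $r_-=2lJ/N$.

Three examples show where the quantization comes from.

First, the higher generators are needed. Rescaling $T$ in the module $\mathcal F_0$ gives unitary modules of the near horizon algebra with nonnegative length element and any real $N>0$.

Second, the bound (\ref{bound}) is needed. Tensor a unitary $c=1$ highest weight module with the complex conjugate of another, as in Ref.~\cite{wang2}. The result is unitary, has $c=0$, and can have any real $N$. In it $\|T_kv\|^2$ grows linearly with $|k|$, so the length element is not bounded below. Theorem 1 does not apply to these quantum Hall edge modules.

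Third, the quantum correction in (\ref{comm}) is needed for any such module with $N\ne0$ to exist. In the centerless classical algebra $w_{1+\infty}$ this term is absent. All the $S$ terms then drop out of (\ref{r1}) and (\ref{r2}), and the proof of Lemma 1 gives $\|Y_{\pm k}v\|^2=O(k)$. The relation $[Y_{-k},T_k]=kN$ and the boundedness of $T_k$ force $N=0$. For highest weight modules, a related obstruction was found by Pope and Wang \cite{pope}.

\section{Conclusion}

We have shown that $W_{1+\infty}$ symmetry, unitarity and a lower bound on the area element imply an equally spaced area spectrum, for the whole horizon and for each of its regions. The point-supported area element proposed in Ref.~\cite{cfl} is then a consequence, and all its atoms are multiples of one quantum. The generators are the one-body operators of these quanta. In three dimensions, Theorem 3 lists all irreducible sectors that contain a state of definite W-hair.

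Theorems 1 and 2 also address the four dimensional question raised at the end of Ref.~\cite{wang1}, with $\D(S^2)$ as the extended algebra. For a Kerr horizon they give $\mathcal A=aN$, which is the form of the Bekenstein--Mukhanov spectrum \cite{bm}.

Two questions remain open. Like Ref.~\cite{wang1}, we have assumed that the quantum horizon carries the extended symmetry, and we have not derived this from Einstein's equations. The constant $a$ is also undetermined, since it specifies how the near horizon algebra is embedded in $\D$. Fixing it requires dynamical or thermodynamic input.

\end{document}
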